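\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\ab}{ab}

\title{Counting the invariant measures of dendric shifts\\and of shifts with the same complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A minimal dendric shift on $d$ letters has factor complexity $(d-1)n+1$ and at most $d/2$ ergodic measures, as does the coding of a regular interval exchange. We show that the second property does not follow from the first: for every $d \geq 5$, the maximal number of ergodic measures of a minimal shift of complexity $(d-1)n+1$ is exactly $d-3$. The upper bound of Damron and Fickenscher is thus optimal, which settles a problem going back to Boshernitzan. It is attained even when the non-dendric factors are required to be arbitrarily sparse. We then show that, for dendric shifts, the bound $d/2$ does not extend to generic measures, whose maximal number is $d - \Theta(\sqrt d)$.
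\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Dendric shifts~\cite{acyclic} are those in which every factor has a tree as its extension graph. They include the Arnoux-Rauzy shifts and the codings of regular interval exchanges, and their factor complexity on $d$ letters is $(d-1)n+1$. Gheeraert~\cite{Gheeraert} showed that, up to finitely many exceptions, the tree condition is a numerical one: being eventually dendric~\cite{DolcePerrin} amounts to all long factors having multiplicity zero. An affine complexity only requires the multiplicities of the factors of each length to add up to zero. One may therefore ask how much of the behavior of dendric shifts is explained by their complexity alone.

The classical test case is the number of ergodic measures. Katok~\cite{Katok} and Veech~\cite{Veech} proved that a minimal exchange of $d$ intervals has at most $d/2$ of them. Boshernitzan~\cite{Boshernitzan} asked for a combinatorial explanation, and deduced the bound $d-2$ from the complexity. Damron and Fickenscher lowered it to $d-3$ for minimal shifts of complexity $(d-1)n+1$ with $d \geq 5$, and doubted that this value could occur for large $d$~\cite[Section~7]{DF1}. They later reached $d/2$ under the stronger hypothesis of eventual dendricity~\cite{DF2}. Cyr and Kra~\cite{CyrKra} showed that Boshernitzan's bounds in terms of the lower and upper limits of $p(n)/n$ are sharp, but $p(n)/n$ oscillates in their example. For the complexity $(d-1)n+1$, the maximum was thus only known to lie between $\lfloor d/2 \rfloor$ and $d-3$, and these differ for every $d \geq 7$.

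Our first result is that the maximum is $d-3$ (Theorem~\ref{T:ergodic}). In particular, no argument based on the complexity alone can give the Katok-Veech bound. In our examples, the number of non-dendric factors of length at most $n$ tends to infinity as slowly as we wish. If it were bounded, there would be at most $d/2$ ergodic measures.

Our second result concerns generic measures, that is, the measures along which some forward orbit equidistributes. Chaika and Masur~\cite{ChaikaMasur} found an interval exchange with a generic measure that is not ergodic, and asked how many generic measures there can be. Cyr and Kra~\cite{CyrKra} proved the bound $d-2$, which applies to all minimal dendric shifts on $d \geq 3$ letters; see~\cite{Masur,BCH} for related results and questions on surfaces. We prove that a minimal dendric shift has at most $d - \sqrt{d/3}$ generic measures and that, for large $d$, it can have $d - 3\sqrt d$ of them or more (Theorem~\ref{T:generic}). So the theorem of~\cite{DF2} fails for generic measures, and the bound of Cyr and Kra is not optimal for dendric shifts.

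Section~\ref{S:definitions} fixes the notation and states the results that we quote. Section~\ref{S:tracks} describes a way of building shifts in which the length and the extension graph of every bispecial factor are under control. We apply it to ergodic measures in Section~\ref{S:ergodic} and to generic measures in Section~\ref{S:generic}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{S:definitions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $\cA = \{0, 1, \dots, K\}$ is an alphabet of size $d = K+1 \geq 2$. For a non-empty word $w$, the vector $\ab(w) \in \Z^\cA$ counts the occurrences of each letter, $\fr(w) = \ab(w)/|w|$ is its \emph{frequency vector}, and $w^\omega = www\cdots$. Topological notions for frequency vectors refer to the affine space of vectors with sum $1$.

A \emph{shift} is a non-empty closed subset $X$ of $\cA^\Z$ invariant under the shift map $S$. It is \emph{minimal} if it contains no smaller shift. We write $\cL(X)$ for its set of factors, $p_X(n)$ for the number of factors of length $n$, and $s_X(n) = p_X(n+1) - p_X(n)$. When we speak of a shift on $d$ letters, all the letters occur.

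The \emph{extension graph} $\cE_X(w)$ of $w \in \cL(X)$ is the bipartite graph with a left vertex $a$ whenever $aw \in \cL(X)$, a right vertex $b$ whenever $wb \in \cL(X)$, and an edge $(a,b)$ whenever $awb \in \cL(X)$. The word $w$ is \emph{left} (resp., \emph{right}) \emph{special} if there are at least two left (resp., right) vertices, and \emph{bispecial} if both hold. The \emph{multiplicity} of a graph is its number of edges minus its number of vertices plus one, and $m_X(w)$ denotes the multiplicity of $\cE_X(w)$. By~\cite{CN}, there are at most $s_X(n)$ right special factors of length $n$, and
\begin{equation}\label{E:Cassaigne}
    s_X(n+1) - s_X(n) = \sum_{w \in \cL(X),\ |w| = n} m_X(w).
\end{equation}
A factor is \emph{dendric} if its extension graph is a tree. The shift is \emph{dendric} (resp., \emph{eventually dendric}) if all (resp., all but finitely many) of its factors are.

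Measures are $S$-invariant Borel probability measures. The frequency vector of a measure $\mu$ is $(\mu[a])_{a \in \cA}$. We call $\mu$ \emph{generic} if $\frac1n \sum_{0 \leq i < n} \delta_{S^i x}$ converges weakly to $\mu$ for some $x \in X$. Ergodic measures are generic. We will use the following known results.

\begin{thm}\label{T:known}
Let $X$ be a minimal shift and let $K$ be an integer.
\begin{enumerate}
\item \textup{(\cite{Boshernitzan,CyrKra})} If $p_X(n)/n \to K \geq 2$, then $X$ has at most $K-1$ generic measures.
\item \textup{(\cite{DF1})} If $s_X(n) = K \geq 4$ for all large $n$, then $X$ has at most $K-2$ ergodic measures.
\item \textup{(\cite{DF2})} If $X$ is eventually dendric and $s_X(n) = K \geq 1$ for all large $n$, then $X$ has at most $(K+1)/2$ ergodic measures.
\item \textup{(\cite{dimension})} If $X$ is dendric, then two measures on $X$ with the same frequency vector are equal.
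\end{enumerate}
\end{thm}

The bound $\lfloor d/2 \rfloor$ of the third item is attained by codings of regular exchanges of $d$ intervals~\cite{Keane,Sataev,Fickenscher}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tracks and bispecial factors}\label{S:tracks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our shifts are limits of labeled graphs. The moves below are the usual ones in the evolution of Rauzy graphs (see~\cite{CN,DF1}). As with the splitting of train tracks, we allow them to be performed in any order.

\begin{defi}
A \emph{track} is a finite directed graph whose edges are labeled by possibly empty words, and in which each vertex is either a \emph{merge} (two incoming edges, one outgoing edge) or a \emph{split} (one incoming edge, two outgoing edges). A \emph{bridge} is a path from a merge to a split. A \emph{bispecial edge} is a bridge made of one edge.
\end{defi}

We may \emph{pull} a word $u$ through a split: we remove $u$ from the end of the incoming label and add it at the beginning of both outgoing labels. Symmetrically, we may \emph{push} a word through a merge, from the beginning of the outgoing label to the end of both incoming labels. These relabelings change neither the labels of bi-infinite paths nor, up to conjugacy, those of closed paths. We use them freely.

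\begin{defi}
Let $e$ be a bispecial edge, preceded by the edges $\alpha_1, \alpha_2$ and followed by the edges $\beta_1, \beta_2$. Let $R \subseteq \{1,2\}^2$ project onto both coordinates. The \emph{move} that \emph{resolves} $e$ according to $R$ is the following operation.
\begin{enumerate}
\item Pull the label of $e$ through the split, then delete $e$ and its two endpoints.
\item Give each $\alpha_i$ a new terminal vertex and each $\beta_j$ a new initial vertex. For each $(i,j) \in R$, join the former to the latter by a copy of $e$ with empty label.
\item Erase the vertices with one incoming and one outgoing edge, concatenating the labels.
\end{enumerate}
The move is \emph{weak}, \emph{neutral} or \emph{strong} according to whether $R$ has $2$, $3$ or $4$ elements.
\end{defi}

None of our moves will produce a cycle without vertices, so the result is again a track. The neutral move with $(2,2) \notin R$ exchanges the merge and the split along the path $\alpha_1 e \beta_1$, with $\alpha_2$ still entering the merge and $\beta_2$ still leaving the split. We say that the split \emph{slides} backward past the merge along this path. A move does not affect the other bispecial edges.

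Let $G'$ be obtained from $G$ by resolving $e$. Paths of $G'$ \emph{project} to paths of $G$, the copies of $e$ being sent to $e$. On bi-infinite paths, the projection is injective and preserves labels. The \emph{shadow} of a bridge of $G'$ is its projection, with $e$ added at the beginning if the bridge starts at a new merge, and at the end if it ends at a new split. It is a bridge of $G$. Projections and shadows can be iterated along a sequence of moves.

A \emph{loop} consists of a bispecial edge, called its \emph{forward edge}, and of a \emph{return edge} going back from the split to the merge. The other edge entering the merge is the \emph{entry}, and the other edge leaving the split is the \emph{exit}. After pulling, the forward edge has an empty label. The label $\gamma$ of the return edge is then the \emph{word} of the loop, and we write the loop as $[\gamma]$. A \emph{chord}
\[
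    C = y_0 [\gamma_1] y_1 \cdots [\gamma_k] y_k \qquad (k \geq 0)
\]
is a succession of edges labeled $y_0, \dots, y_k$, where the edges labeled $y_{j-1}$ and $y_j$ are the entry and the exit of a loop $[\gamma_j]$. It is \emph{bare} if $k = 0$.

\begin{defi}
A \emph{rose} $(h; C_1, \dots, C_r)$ is a track made of a cycle, called the \emph{hub}, and of $r$ chords. The hub goes through $r$ merges and then through $r$ splits $s_1, \dots, s_r$. Its edge from $s_r$ to the first merge is labeled $h$ and its other edges have empty labels. The chord $C_i$ goes from $s_i$ to one of the merges. The order in which the chords reach the merges is not recorded in the notation.
\end{defi}

\begin{lem}\label{L:operations}
Each of the following operations on a rose $(h; C_1, \dots, C_r)$ can be carried out with neutral moves that do not depend on the labels.
\begin{description}
\item[Turning.] Replace a loop $[\gamma]$ by $[\gamma]\gamma$.
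\item[Rotating.] Pass to $(h; C_2, \dots, C_r, hC_1)$.
\item[Storing.] If $C_2 = \gamma$ is bare, pass to $(h; C_3, \dots, C_r, h[\gamma]\gamma C_1)$.
\item[Opening.] If $C_1 = y_0[\gamma_1]y_1 \cdots [\gamma_k]y_k$, pass to
\[
    (hc;\ C_2', \dots, C_r',\ h,\ hc_1, \dots, hc_k),
\]
where $c = y_0 \cdots y_k$, $c_j = y_0 \cdots y_{j-1}\gamma_j y_j \cdots y_k$, and each $C_i'$ is either $C_i$ or $C_i c$.
\end{description}
\end{lem}

\begin{proof}
To turn a loop, slide its split past its merge along the loop and pull $\gamma$. This can be done for a loop in any track. To rotate, slide $s_1$ along the hub past all the merges and pull $h$.

To store, let $v$ be the merge where $C_2$ ends. Slide $s_1$ and $s_2$ along the hub until $v, s_1, s_2$ are consecutive. Slide $s_1$ past $v$ along the path that arrives by $C_2$ and continues on the hub. Then slide $s_2$ past $v$ along the path that arrives by the hub and continues on $C_2$. Now $v$ and $s_1$ have left the hub. They form a loop whose entry comes from $s_2$ and whose exit begins $C_1$. Pull $\gamma$ through $s_1$, slide $s_2$ past the remaining merges and pull $h$.

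To open, let $v$ be the merge where $C_1$ ends. Slide $s_1$ along the hub until it has just passed $v$. Take as new hub the cycle that goes from $s_1$ to $v$ along $C_1$, using the forward edges. The former hub edge from $s_1$ to $v$ and the $k$ return edges become bare chords. Slide their $k+1$ splits backward along the new hub, pulling the labels on the way, until $h$ has been pulled through each of them. This adds the prefix $h$ to the first of these chords, and $hy_0 \cdots y_{j-1}$ to the $j$-th return edge. Finally, push the words $y_k, \dots, y_0$ through the merges that precede them. This adds the suffix $y_j \cdots y_k$ to the $j$-th return edge, and the suffix $c$ to $h$ and to the chords $C_i$ that reached the old hub before $v$.
\end{proof}

Note that $r$ rotations add the prefix $h$ to every chord, as an Arnoux-Rauzy morphism does.

\begin{defi}
Let $G_0 = (0; 1, \dots, K)$ and let $G_{n+1}$ be obtained from $G_n$ by a move for all $n \geq 0$. The sequence is \emph{admissible} if
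\begin{enumerate}
\item[(a)] every bispecial edge of every $G_n$ is eventually resolved;
\item[(b)] for every $n$, there exists $n' > n$ such that the projection of each cycle of $G_{n'}$ uses all the edges of $G_n$.
\end{enumerate}
The labels of the bi-infinite paths of the $G_n$ form a decreasing sequence of shifts. Any minimal shift in their intersection is called a \emph{limit} of the sequence. The \emph{word} of a bridge of $G_n$ is the label of its shadow in $G_0$. The \emph{word of a move} is the word of the edge that it resolves, and the \emph{length of the move} is the length of this word.
\end{defi}

\begin{rem}\label{R:admissible}
Every edge of $G_n$ lies in the projection of an edge of $G_{n+1}$, and a bispecial edge remains until it is resolved. It is thus enough to check (a) and (b) for infinitely many $n$. If $G_n$ is a rose, we can check (b) by treating its words $h$, $y_j$, $\gamma_j$ as distinct letters, since a closed path whose label contains all these letters uses all the edges.
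\end{rem}

\begin{prop}\label{P:limit}
Let $X$ be a limit of an admissible sequence. The label of every edge of every $G_n$, and the word of every move, are in $\cL(X)$. For $w \in \cL(X)$,
\[
    m_X(w) = \#\{\text{strong moves with word } w\} - \#\{\text{weak moves with word } w\},
\]
and $w$ is dendric if all the moves with word $w$ are neutral.
\end{prop}

\begin{proof}
Each element of $X$ labels a unique bi-infinite path of $G_n$. Let $\cP_n$ be the set of finite subpaths of these paths. It is a language on the edges of $G_n$, so its elements have extension graphs, and its non-empty bispecial elements are bridges. Every bi-infinite path contains a cycle, so $\cP_n$ contains all the edges of $G_n$ by (b). This proves the first claim. It also shows that, if $e_n$ is the edge of $G_n$ resolved according to $R_n$, then $e_n$ is bispecial in $\cP_n$ and its extension graph has edge set $R_n$.

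Taking shadows is a bijection from the bispecial bridges of $\cP_{n+1}$ to the bispecial bridges of $\cP_n$ other than $e_n$, and it preserves extension graphs. Indeed, if a bispecial bridge of $\cP_n$ begins with $e_n\beta_j$, then $(1,j), (2,j) \in R_n$. So $\beta_j$ starts at a new merge, whose two incoming edges correspond to $\alpha_1$ and $\alpha_2$. The situation at the other end is symmetric, and the rest of the bridge lifts uniquely.

Starting from a bispecial bridge of $\cP_0$, apply the inverse bijections as long as possible. Count the pairs formed by a visit of the bridge to a merge and a later visit to a split. This number is unchanged at step $n$ if the bridge avoids $e_n$. Otherwise it decreases, as each passage (merge, split) through $e_n$ is replaced by a subsequence of (split, merge). Every bridge contains a bispecial edge, so by (a) the process stops, at some $e_n$. Thus the bispecial bridges of $\cP_0$ are in bijection with the moves. The bridge associated with the $n$-th move is labeled by the word of this move, and its extension graph is given by $R_n$.

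It remains to pass from paths to words. Let $\pi$ be the path of $G_0$ labeled $w$ whose first and last edge is the unique bispecial edge of $G_0$. For sets of paths $U$ and $V$, let $\cE(U,V)$ be the bipartite graph, without isolated vertices, whose edges are the $(u,v) \in U \times V$ with $u\pi v \in \cP_0$. Start with $U$ and $V$ reduced to the trivial path. As long as some $u \in U$ has an empty label, replace it by its two extensions $u', u''$ by one edge on the left. Proceed symmetrically with $V$. The final graph is $\cE_X(w)$.

Replacing a vertex $u$ substitutes for the star $\cE(\{u\},V)$ the graph $\cE(\{u',u''\},V)$, which has the same right vertices. This adds the multiplicity of the inserted graph to the total, and inserting a tree in a tree gives a tree. The graph $\cE(\{u',u''\},V)$ is itself obtained from a star by inserting, on the right, the graphs $\cE(\{u',u''\},\{v',v''\})$. These are the extension graphs of the bridges $u\pi v \in \cP_0$ labeled $w$, each of which appears once. Those that are not bispecial give trees, and the others correspond to the moves with word $w$.
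\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ergodic measures}\label{S:ergodic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in~\cite{Keane,CyrKra}, we obtain several measures from several sequences of words, each word consisting mostly of copies of its predecessor. The difficulty is to keep the complexity affine. By Proposition~\ref{P:limit}, each strong move must be compensated by a weak move of exactly the same length.

A \emph{necklace} $\langle \gamma_1, \dots, \gamma_K \rangle$ is a rose of the form $(\gamma_1; y_1[\gamma_2]y_2 \cdots [\gamma_K]y_K)$. Its hub is a loop with word $\gamma_1$, so it consists of $K$ loops arranged in a circle. Its cycles are these loops and the \emph{main cycle}, which goes once around. Its bispecial edges are the $K$ forward edges.

Fix a necklace obtained from $G_0$. Let $e_k$ and $g_k$ be the forward and return edges of the $k$-th loop, let $q_k = |\gamma_k|$, and let $r_k$ be the length of the word of $e_k$. If this loop is turned $j_k$ times, its new forward edge has shadow $e_k(g_ke_k)^{j_k}$. Inserting a closed path in a bridge increases the length of its word by the length of the label of that path. A move resolving the new forward edge thus has length
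\begin{equation}\label{E:a}
    a_k = r_k + j_kq_k.
\end{equation}
After turning the loops, we use three kinds of non-neutral moves.
\begin{itemize}
\item \emph{Removing} the $k$-th loop is the weak move that keeps the pairs (entry, return) and (return, exit). It leaves a single edge in place of the loop, and has length $a_k$.
\item \emph{Bypassing} the $k$-th loop is the strong move on its forward edge, and also has length $a_k$. It creates a split $\sigma_k$ and a merge $\tau_k$, joined both by an edge, called the \emph{bypass}, and by a chord containing a loop $[\gamma_k]$. See Figure~\ref{F:bypass}.
\item If the loops $k-1$ and $k$ are bypassed, the edge from $\tau_{k-1}$ to $\sigma_k$ is bispecial. \emph{Joining} these loops is the weak move that connects bypass to bypass and chord to chord. The shadow of the resolved edge is $e_{k-1}(g_{k-1}e_{k-1})^{j_{k-1}}\, z\, e_k(g_ke_k)^{j_k}$, where $z$ is the edge between the two loops. This move therefore has length
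\begin{equation}\label{E:b}
    a_{k-1} + a_k + b_k,
\end{equation}
where the integer $b_k$ depends only on the initial necklace.
\end{itemize}

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth, v/.style={circle,fill,inner sep=1.5pt}]
    \node[v] (m) at (1,0) {};
    \node[v] (s) at (2.2,0) {};
    \draw[->] (0,0) -- (m);
    \draw[->] (m) -- (s);
    \draw[->] (s) -- (3.2,0);
    \draw[->] (s) to[bend right=80] node[above] {$\gamma_k$} (m);
    \node[v,label=below:$\sigma_k$] (a) at (6,0) {};
    \node[v,label=below:$\tau_k$] (b) at (9.2,0) {};
    \node[v] (m2) at (7,0.7) {};
    \node[v] (s2) at (8.2,0.7) {};
    \draw[->] (5,0) -- (a);
    \draw[->] (a) -- (b);
    \draw[->] (b) -- (10.2,0);
    \draw[->] (a) -- (m2);
    \draw[->] (m2) -- (s2);
    \draw[->] (s2) -- (b);
    \draw[->] (s2) to[bend right=80] node[above] {$\gamma_k$} (m2);
\end{tikzpicture}
\caption{A loop before and after being bypassed.}
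\label{F:bypass}
\end{figure}

Let $F_{-1} = 1$, $F_0 = 0$, $F_1 = 1, \dots$ be the Fibonacci numbers and let $\Delta = F_{K-3} + (-1)^K$. If $K \geq 4$ and $K \neq 5$, then $\Delta \geq 2$. We say that a necklace is \emph{prime} if $q_2, \dots, q_K$ are distinct primes larger than $\Delta$, none of which divides $q_1$.

\begin{lem}\label{L:start}
Neutral moves lead from $G_0$ to a prime necklace in which $\fr(\gamma_2), \dots, \fr(\gamma_K)$ are linearly independent.
\end{lem}

\begin{proof}
Store the chords $2, \dots, K$ one after the other in the chord $1$, rotating in between. The loop coming from the chord $i$ has a word $0^{n_i}i$. Additional rotations allow us to give $n_i$ any large enough value.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{L:round}
Let $K \geq 4$, $K \neq 5$, and let $\eta, M > 0$. From a prime necklace $\langle \gamma_1, \dots, \gamma_K \rangle$, finitely many moves lead to a prime necklace
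\[
    \langle \gamma_1', \gamma_2', \gamma_3', \gamma_3, \gamma_4, \dots, \gamma_{K-1} \rangle
\]
in such a way that
\begin{enumerate}
\item the non-neutral moves form $K-2$ pairs, each made of a strong move and a weak move of the same length, which is at least $M$;
\item $\|\fr(\gamma_3') - \fr(\gamma_K)\| < \eta$ and $|\gamma_3'| > |\gamma_K|$;
\item all the bispecial edges of the old necklace are resolved, and each of the three new loops, as well as the new main cycle, projects to a path using all the edges of the old necklace.
\end{enumerate}
\end{lem}

\begin{proof}
Turn the $k$-th loop $j_k \geq 1$ times, for values $j_k$ chosen below. Remove the loops $1$ and $2$, bypass the loops $3, \dots, K$, and join the loops $k-1$ and $k$ for $4 \leq k \leq K-1$.

The bypasses now lie on a cycle with vertices $\sigma_3, \tau_{K-1}, \sigma_K, \tau_K$. Slide $\sigma_K$ past $\tau_{K-1}$ along this cycle. After relabeling, we have a rose
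\[
    (h;\ C,\ y[\gamma_K]y'),
\]
where $C$ contains the loops $[\gamma_3], \dots, [\gamma_{K-1}]$. The hub projects to a closed path that goes once around the old necklace, and makes $j_k$ turns in the $k$-th loop ($j_k+1$ turns if $k \leq 2$). In particular, it uses all the edges. The cycle through the second chord does the same, with one more turn in the last loop. Hence
\begin{equation}\label{E:h}
    |h| = a_1 + \dots + a_K + b \qquad \text{and} \qquad |yy'| = |h| + q_K,
\end{equation}
where $b$ does not depend on the $j_k$.

We now choose the $j_k$. By~\eqref{E:b}, the strong and weak moves are paired if
\[
    a_3 = a_1, \qquad a_4 = a_2, \qquad a_{k+1} = a_{k-1} + a_k + b_k \quad (4 \leq k \leq K-1).
\]
Take these equations as the definition of $a_3, \dots, a_K$ in terms of two integers $a_1, a_2$. Then
\[
    a_k = F_{k-4}\,a_1 + F_{k-3}\,a_2 + \text{constant} \qquad (3 \leq k \leq K).
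\]
In view of~\eqref{E:a}, we need $a_k \equiv r_k \pmod{q_k}$ for $1 \leq k \leq K$. Consecutive Fibonacci numbers are coprime, so each of these congruences has a solution $(a_1,a_2)$ modulo $q_k$. Modulo $q_K$, we can impose $|h| \equiv 1$ in addition. Indeed, \eqref{E:h} gives
\[
    |h| = (1 + F_{K-2})\,a_1 + F_{K-1}\,a_2 + \text{constant},
\]
and the determinant
\[
    (1 + F_{K-2})F_{K-3} - F_{K-1}F_{K-4} = F_{K-3} + (-1)^K = \Delta
\]
is invertible modulo $q_K$. The $q_k$ are pairwise coprime, so the Chinese remainder theorem provides arbitrarily large $a_1, a_2$ satisfying all these congruences. We take them so large that $a_k \geq M$ and $j_k = (a_k - r_k)/q_k \geq 1$ for all $k$. This gives the first item, as all the remaining moves are neutral.

Rotate once, turn $[\gamma_K]$ a number $m$ of times and open its chord. We obtain a rose $(h'; C', h, h'')$, where $C'$ has the same loops as $C$ and
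\[
    h' = hy\gamma_K^my', \qquad h'' = hy\gamma_K^{m+1}y'.
\]
By~\eqref{E:h}, $|h'| = 2|h| + (m+1)q_K$, and $2|h|$ is coprime to the odd prime $q_K$. By Dirichlet's theorem on arithmetic progressions, there are arbitrarily large $m$ for which $|h'|$ is a prime larger than all the $q_k$. Fix such an $m$ with $\|\fr(h'^nh) - \fr(\gamma_K)\| < \eta$ for all $n \geq 1$.

Finally, store the two bare chords in $C'$, rotating beforehand each time. This gives a necklace of the required form, with
\[
    \gamma_1' = h', \qquad \gamma_2' = h'^{\,n'}h'', \qquad \gamma_3' = h'^{\,n}h,
\]
where $n$, and then $n'$, can be any large enough integers. We have $|\gamma_3'| = n|h'| + |h|$ and $|\gamma_2'| = (n'+1)|h'| + q_K$, and the prime $|h'|$ exceeds both $|h|$ and $q_K$. Using Dirichlet's theorem twice more, we make these two lengths distinct primes. The new necklace is then prime and the second item holds. The third one holds because every loop has been turned, and because the three new loops and the new main cycle all run through the closed path labeled $h$.
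\end{proof}

\begin{thm}\label{T:ergodic}
For every $d \geq 5$, the maximal number of ergodic measures of a minimal shift $X$ such that
\[
    p_X(n) = (d-1)n + 1 \quad \text{for all } n \geq 0
\]
is $d-3$. Moreover, for every non-decreasing unbounded function $\varphi : \N \to \N$, the maximum is attained by a shift having, for all $n$, at most $\varphi(n)$ non-dendric factors of length at most $n$.
\end{thm}

\begin{proof}
The upper bound is the second item of Theorem~\ref{T:known}. For $d = 6$, it is attained by the coding of a regular interval exchange, which is dendric. Assume now that $K = d-1 \neq 5$.

Start from the necklace of Lemma~\ref{L:start}. Choose $\eta > 0$ such that $\fr(\gamma_3), \dots, \fr(\gamma_K)$ remain linearly independent when each is moved by at most $\eta$. Apply Lemma~\ref{L:round} repeatedly, the $i$-th time with parameters $\eta 2^{-i}$ and $M_i$, where $\varphi(M_i) \geq 2Ki$. Any $K-2$ consecutive applications replace all the loops. By the third item of the lemma and Remark~\ref{R:admissible}, the sequence of moves is admissible. Let $X$ be a limit.

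By Proposition~\ref{P:limit}, all the letters occur in $X$ and the right-hand side of~\eqref{E:Cassaigne} vanishes for all $n$. Thus $p_X(n) = Kn+1$. Moreover, each non-dendric factor is the word of a non-neutral move. The $i$-th application contributes fewer than $2K$ such words, all of length at least $M_i$, which gives the bound $\varphi(n)$.

Follow a loop as it travels through the positions $3, 4, \dots, K$, is replaced by $\gamma_3'$ in position $3$, and so on. This defines $K-2$ sequences of factors of $X$ whose lengths tend to infinity. Along each sequence, the frequency vectors converge to a vector at distance at most $\eta$ from the initial one. A weak limit of the empirical measures along these factors is a measure on $X$ with this frequency vector. We thus have $K-2$ linearly independent measures, and therefore at least $K-2 = d-3$ ergodic ones.
\end{proof}

The value $d-3$ is sensitive to the exact complexity. If any unbounded error is allowed, a simpler version of the construction attains Boshernitzan's bound.

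\begin{prop}\label{P:almost affine}
Let $d \geq 4$ and let $\varphi : \N \to \N$ be non-decreasing and unbounded. There is a minimal shift $X$ with $d-2$ ergodic measures such that $|p_X(n) - (d-1)n - 1| \leq \varphi(n)$ for all $n$.
\end{prop}

\begin{proof}
We may assume that $\varphi(n) = o(n)$. Given a necklace, turn the $k$-th loop $j_k \geq 1$ times. Remove the loop $1$, bypass the loops $2, \dots, K-1$, and join the loops $k-1$ and $k$ for $3 \leq k \leq K-1$. After relabeling, this is a rose $(h; \gamma_K, C)$ whose hub goes through the bypass and through the forward edge of the last loop. Rotating and storing give the necklace $\langle h, h\gamma_K, \gamma_2, \dots, \gamma_{K-1} \rangle$.

By~\eqref{E:Cassaigne}, a strong move of length $a$ and a weak move of length $a'$ together change $p_X(n)$ by at most $|a-a'|$, and only for $n > \min(a,a')$. Pair the strong move of length $a_2$ with the weak move of length $a_1$, taking both large and $|a_1 - a_2| \leq q_1$. For $3 \leq k \leq K-1$, pair the lengths $a_k$ and $a_{k-1} + a_k + b_k$. In each case, the difference is bounded before the lengths are chosen. We can thus take them so large that the sum of all the differences so far is at most $\varphi(\min(a,a'))$. Last, take $j_K$ so large that $\fr(h\gamma_K)$ is as close as we wish to $\fr(\gamma_K)$.

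Iterate this step from the necklace of Lemma~\ref{L:start}. As the closed path labeled $h$ uses all the edges of the previous necklace, the sequence is admissible. Following the positions $2, \dots, K$ as in the previous proof gives at least $K-1$ ergodic measures, and there are no more by Theorem~\ref{T:known}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic measures}\label{S:generic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now return to dendric shifts, so only neutral moves are used. A generic point will stay for a long time in one loop, and then pass to another loop with almost the same frequencies. The following lemma gives two ways of doing so.

\begin{lem}\label{L:good}
Let $U^1, \dots, U^n$ be open convex sets and let $\ell_1, \dots, \ell_n$ be positive integers. Call a right-infinite word \emph{good} if, for each $j$, its prefixes of length at least $\ell_j$ have their frequency vector in $U^j$. Let $U = \bigcap_j U^j$, and assume that $\fr(\gamma) \in U$ and that $y\gamma^\omega$ has a good suffix. Then the following words have a good suffix for all large $m$:
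\begin{enumerate}
\item $y\gamma^m v\delta^\omega$, where $v$ and $\delta$ are fixed and $\fr(\delta) \in U$;
\item $w_m^\omega$, where $w_m = v_0\gamma^mv_1 \cdots \gamma^mv_r$ for fixed words $v_i$, and $y\gamma^m$ is a factor of $w_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the good suffix as $z\gamma^\omega$ with $z$ a suffix of $y\gamma$. In both cases, consider the suffix starting with the corresponding occurrence of $z\gamma^{m-1}$. Its prefixes of length at most $|z\gamma^{m-1}|$ are prefixes of a good word. A longer prefix consists of whole copies of $\gamma$ (and of $\delta$ in the first case), except for a proportion $O(1/m)$ of its letters. Its frequency vector is then within $O(1/m)$ of the segment $[\fr(\gamma), \fr(\delta)]$, or of the point $\fr(\gamma)$. Both are compact subsets of $U$.
\end{proof}

\begin{prop}\label{P:many generic}
Let $k_1, \dots, k_r \geq 1$, $k = \max_i k_i$ and $N = k_1 + \dots + k_r$. There is a minimal dendric shift on $N + r + 2k + 9$ letters with at least $N$ generic measures.
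\end{prop}

\begin{proof}
We view the list of chords of a rose as cyclic and divide it into \emph{boxes}. A box of capacity $c$ consists of a chord with $j \leq c$ loops followed by $c-j$ bare chords. It is \emph{empty} if $j = 0$ and \emph{full} if $j = c$. By Lemma~\ref{L:operations}, rotating brings any box to the front, storing adds a loop to a box that is not full, and opening makes a full box empty. The loops of the other boxes keep their words, and the labels of their entries are only extended on the left. Before storing, we always rotate every chord at least once, so that the word of the new loop contains the current word of the hub. Before opening, we turn each loop of the box at least once.

Divide the $K = N + r + 2(k+4)$ chords of $G_0$ into $r$ boxes of capacities $k_1, \dots, k_r$, called \emph{blocks}, and $k+4$ boxes of capacity one, called \emph{registers} and denoted $S_0, S_1, S_0', S_1', R_1, \dots, R_k$. Choose $N$ distinct numbers in $(0,1)$ and assign $k_i$ of them to the $i$-th block. Store a loop in $S_0$ and a loop in $S_1$. Their words contain different non-zero letters, so their frequency vectors differ.

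The construction proceeds in rounds $n = 1, 2, \dots$ At the beginning of round $n$, choose open balls $U_0^n$ and $U_1^n$ of radius at most $1/n$ around the frequency vectors of the loops in $S_0$ and $S_1$. We take their closures disjoint and, if $n > 1$, contained in $U_0^{n-1}$ and $U_1^{n-1}$ respectively. Put
\[
    U_t^n = (1-t)U_0^n + tU_1^n \qquad (0 \leq t \leq 1).
\]
During round $n$, a loop $[\gamma]$ \emph{has color} $t$ if $\fr(\gamma) \in U_t^n$. It \emph{carries} $t$ if $y\gamma^\omega$, where $y$ labels its entry, has a suffix that is good for $U_t^1, \dots, U_t^{n-1}$ and for the integers $\ell_1, \dots, \ell_{n-1}$ fixed in the previous rounds. In the first round, this condition is vacuous. A loop keeps its color and what it carries while we act on other boxes or add loops to its own box. We use three procedures.

\medskip\noindent\emph{Copying.}
Suppose that a register contains a loop $[\gamma]$ of color $t$, with entry $y$. Turn it $m$ times, open the register, and store one or two new loops in boxes that are not full, possibly including this register. Their words have the form $w_m$ of Lemma~\ref{L:good}, and $\fr(w_m) \to \fr(\gamma)$. For large $m$, they have color $t$, and they carry $t$ if $[\gamma]$ did.

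\medskip\noindent\emph{Mixing.}
To create a loop of color $t \in (0,1)$ in an empty register $R_j$, copy the loop of $S_0$ to $S_0$ and $S_0'$, and the loop of $S_1$ to $S_1$ and $S_1'$. Let $[\gamma]$ and $[\gamma']$ be the loops of $S_0'$ and $S_1'$. Turn them $m$ and $m'$ times, open both registers and store a loop in $R_j$. Its word is a product of fixed words, of $\lambda \geq 1$ copies of $\gamma^m$ and of $\lambda' \geq 1$ copies of $\gamma'^{m'}$, where $\lambda$ and $\lambda'$ do not depend on $m, m'$. If $m, m' \to \infty$ with
\[
    \frac{\lambda' m' |\gamma'|}{\lambda m |\gamma|} \to \frac{t}{1-t},
\]
its frequency vector tends to $(1-t)\fr(\gamma) + t\fr(\gamma') \in U_t^n$. It thus has color $t$ for suitable $m, m'$.

\medskip\noindent\emph{Unloading.}
Suppose that $n > 1$ and that a full block $y_0[\gamma_1]y_1 \cdots [\gamma_c]y_c$ has been brought to the front. Suppose also that, for each $j$, the loop $[\gamma_j]$ carries $t_j$, that $\fr(\gamma_j) \in U_{t_j}^{n-1}$, and that $R_j$ contains a loop $[\delta_j]$ of color $t_j$ with entry $v_j$. Turn each $[\gamma_j]$ a number $m_j$ of times, open the block and rotate every chord once. The entry of $[\delta_j]$ now ends with
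\[
    y_{j-1}\gamma_j^{m_j}\,\bigl(y_j\gamma_{j+1}^{m_{j+1}} \cdots \gamma_c^{m_c}y_c\,v_j\bigr).
\]
The word in parentheses depends only on $m_{j+1}, \dots, m_c$. By the first item of Lemma~\ref{L:good}, we can choose $m_c, m_{c-1}, \dots, m_1 > n$, in this order, so that each $[\delta_j]$ carries $t_j$.

\medskip
Round $n$ treats the blocks one after the other. For a block with numbers $t_1, \dots, t_c$, create loops of these colors in $R_1, \dots, R_c$ by mixing. If $n > 1$, unload the block. Then copy the loops of $R_c, \dots, R_1$ into the block, which leaves these registers empty. At the end of the round, each of the $N$ numbers $t$ is carried by a loop of color $t$. The frequency vectors of the prefixes of the corresponding good suffix converge to a point of $U_t^n$. We choose $\ell_n$ such that, for all $N$ numbers $t$, they lie in $U_t^n$ from length $\ell_n$ on. The hypotheses for unloading then hold in round $n+1$.

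Let us check admissibility with Remark~\ref{R:admissible}. Consider the rose at the beginning of a round. Its bispecial edges are resolved during the round, by rotating and turning. Every box is opened while full during the round (for $n > 1$), so the word of the hub at the end contains all the labels of this rose. The word of the hub only grows. One round later, it therefore occurs in the word of every loop and in the first label of every chord, hence in the label of every cycle.

Let $X$ be a limit. It is dendric by Proposition~\ref{P:limit}. The sets $U_t^n$ shrink to the points $f_t = (1-t)f_0 + tf_1$, which are distinct since $f_0 \neq f_1$. Fix one of the $N$ numbers $t$. When its block is unloaded in round $n$, a prefix of length at least $n$ of a word that is good for $U_t^1, \dots, U_t^{n-1}$ becomes a factor of the word of the hub, hence of $X$. By compactness, there exists $x \in X$ such that $\fr(x_0 \cdots x_{\ell-1}) \in U_t^j$ for all $j$ and all $\ell \geq \ell_j$. Every weak limit of the empirical measures of $x$ has frequency vector $f_t$. By the last item of Theorem~\ref{T:known}, there is only one such measure, so it is generic.
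\end{proof}

In this construction, letters are lost both when there are many blocks and when the blocks are long. We now show that such a loss is unavoidable. The idea of attaching disjoint parts of the Rauzy graphs to distinct measures comes from~\cite{Boshernitzan,CyrKra}, and cycles with a single entry and a single exit play a central role in~\cite{DF1,DF2}.

\begin{prop}\label{P:few generic}
If a minimal dendric shift on $d$ letters has $N$ distinct generic measures, then $N \leq d - \sqrt{d/3}$.
\end{prop}

\begin{proof}
We may assume that $N \geq 2$. Let $x^{(1)}, \dots, x^{(N)}$ be the right halves of generic points for these measures. Their frequency vectors $f_1, \dots, f_N$ are distinct by Theorem~\ref{T:known}. Taking differences of prefixes, we see that
\begin{equation}\label{E:generic}
    \ab(u) = |u|f_i + o(M)
\end{equation}
uniformly over the factors $u$ of the prefix of length $M$ of $x^{(i)}$.

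The Rauzy graph $\Gamma_n$ has the factors of length $n$ as vertices, and each factor of length $n+1$ is an edge from its prefix to its suffix. It is strongly connected, has at most $dn$ vertices, and has $K$ more edges than vertices. The path of $x^{(i)}$ in $\Gamma_n$ closes a first simple cycle $\Lambda_i$ within $dn$ steps. Any word of length at least $n$ read along $\Lambda_i$ has frequency vector $f_i + o(1)$ as $n \to \infty$: cut it into pieces of length $n$ and a remainder, and apply~\eqref{E:generic}. In particular, the cycles $\Lambda_i$ are disjoint for large $n$.

Collapsing each $\Lambda_i$ to a vertex gives a strongly connected graph with $W = K - N$ more edges than vertices, so $W \geq 0$. Call \emph{chain} a sequence of distinct cycles $\Lambda_i$ met consecutively along a path of the collapsed graph all of whose vertices have degree two. We claim that, for large $n$, a chain has at most $W+1$ cycles.

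To prove it, we may pass to a subsequence of values of $n$ and assume that the chain is $\Lambda_1, \dots, \Lambda_k$ with $k \geq 2$. A \emph{run} of $\Lambda_j$ is the word, of length at least $n$, read during a maximal stay of an element of $X$ on $\Lambda_j$. Runs are finite by minimality. For $j \leq k$, the cycle $\Lambda_j$ has one entry and one exit, so its runs differ only by their number of turns. Let $w$ be the shortest one and $L_j = |w|$. If some run made at least two more turns, $w$ would occur as its prefix, as its suffix and in its interior. Together with $w$ itself, these occurrences would give a cycle of length four in $\cE_X(w)$. So all the runs of $\Lambda_j$ have length between $L_j$ and $L_j + dn \leq (d+1)L_j$.

For $j < k$, the path of $x^{(j)}$ reaches $\Lambda_j$, leaves it after $O(L_j)$ steps, and is then forced into $\Lambda_{j+1}$. So a prefix of $x^{(j)}$ of length $O(L_j + L_{j+1})$ contains a run of $\Lambda_{j+1}$, whose frequency vector is $f_{j+1} + o(1)$. As $f_{j+1} \neq f_j$, \eqref{E:generic} gives $L_{j+1} = o(L_j + L_{j+1})$, that is,
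\[
    L_{j+1} = o(L_j).
\]

We now count the right special factors of length $L_1$. Since extension graphs are connected, every right special factor has a right special extension by one letter on the left. For $j \leq k$, extend in this way the exit vertex of $\Lambda_j$ to a right special factor $w_j$ of length $L_1$. These $k$ words have distinct suffixes of length $n$. Followed backward, the path of $w_j$ in $\Gamma_n$ reaches $\Lambda_1$ within $O(L_2) = o(L_1)$ steps. It then stays there, because the runs of $\Lambda_1$ have length at least $L_1$. Hence $\fr(w_j) = f_1 + o(1)$. On the other hand, for each $i \neq 1$, the cycle of $x^{(i)}$ in $\Gamma_{L_1}$ contains a right special vertex, with frequency vector $f_i + o(1)$. We have found $k + N - 1$ right special factors of the same length. Thus $k + N - 1 \leq K$, which is the claim.

If $W = 0$, the collapsed graph is a cycle and all the $\Lambda_i$ form one chain, which contradicts the claim. So $W \geq 1$. The collapsed graph has at most $2W$ vertices of degree at least three, and erasing its vertices of degree two leaves at most $3W$ edges. The cycles lying on one of these edges form a chain. Therefore $N \leq 2W + 3W(W+1)$ and
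\[
    d = N + W + 1 \leq 3(W+1)^2 = 3(d-N)^2. \qedhere
\]
\end{proof}

\begin{thm}\label{T:generic}
Let $g(d)$ be the maximal number of generic measures of a minimal dendric shift on $d$ letters. For all large enough $d$,
\[
    d - 3\sqrt d \ \leq\ g(d) \ \leq\ d - \sqrt{d/3}.
\]
\end{thm}

\begin{proof}
The upper bound is Proposition~\ref{P:few generic}. For the lower bound, let $k = \lceil \sqrt{d/2}\, \rceil$ and $r = \lceil (d-2k-9)/(k+1) \rceil$. For large $d$, we can write $d - 2k - 9 = \sum_{i=1}^r (k_i+1)$ with $1 \leq k_i \leq k = k_1$. Proposition~\ref{P:many generic} then gives
\[
    g(d) \geq d - 2k - 9 - r \geq d - 2\sqrt{2d} - 12,
\]
and $2\sqrt2 < 3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $d \geq 5$, the maximal number of ergodic measures of a minimal shift is now known in three nested classes. It is $d-2$ when $p_X(n) \sim (d-1)n$, it is $d-3$ when $p_X(n) = (d-1)n+1$, and it is $\lfloor d/2 \rfloor$ for dendric shifts on $d$ letters. For generic measures, we leave the following questions unanswered.
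\begin{enumerate}
\item
    Does $(d - g(d))/\sqrt d$ converge? Our proofs place its limit points between $1/\sqrt3$ and $2\sqrt2$.
\item
    For $d \geq 5$, the maximal number of generic measures of a minimal shift of complexity $(d-1)n+1$ is $d-3$ or $d-2$, by Theorems~\ref{T:known} and~\ref{T:ergodic}. Which one is it?
\item
    The unloading procedure only controls forward orbits. How many measures of a minimal dendric shift can have a point that is generic for both $S$ and $S^{-1}$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{dimension}
V.~Berth\'e, P.~Cecchi Bernales, F.~Durand, J.~Leroy, D.~Perrin and S.~Petite.
On the dimension group of unimodular $\mathcal S$-adic subshifts.
\emph{Monatsh. Math.} 194, 2021.

\bibitem{acyclic}
V.~Berth\'e, C.~De Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer and G.~Rindone.
Acyclic, connected and tree sets.
\emph{Monatsh. Math.} 176, 2015.

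\bibitem{BCH}
M.~Bestvina, J.~Chaika and S.~Hensel.
Ergodic measures in strata.
arXiv:2508.16215.

\bibitem{Boshernitzan}
M.~Boshernitzan.
A unique ergodicity of minimal symbolic flows with linear block growth.
\emph{J. Analyse Math.} 44, 1984/85.

\bibitem{CN}
J.~Cassaigne and F.~Nicolas.
Factor complexity.
In \emph{Combinatorics, Automata and Number Theory}, Cambridge University Press, 2010.

\bibitem{ChaikaMasur}
J.~Chaika and H.~Masur.
There exists an interval exchange with a non-ergodic generic measure.
\emph{J. Mod. Dyn.} 9, 2015.

\bibitem{CyrKra}
V.~Cyr and B.~Kra.
Counting generic measures for a subshift of linear growth.
\emph{J. Eur. Math. Soc.} 21, 2019.

\bibitem{DF1}
M.~Damron and J.~Fickenscher.
On the number of ergodic measures for minimal shifts with eventually constant complexity growth.
\emph{Ergodic Theory Dynam. Systems} 37, 2017. arXiv:1508.05952.

\bibitem{DF2}
M.~Damron and J.~Fickenscher.
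The number of ergodic measures for transitive subshifts under the regular bispecial condition.
\emph{Ergodic Theory Dynam. Systems} 42, 2022. arXiv:1902.04619.

\bibitem{DolcePerrin}
F.~Dolce and D.~Perrin.
Eventually dendric shift spaces.
\emph{Ergodic Theory Dynam. Systems} 41, 2021.

\bibitem{Fickenscher}
J.~Fickenscher.
Self-inverses, Lagrangian permutations and minimal interval exchange transformations with many ergodic measures.
\emph{Commun. Contemp. Math.} 16, 2014.

\bibitem{Gheeraert}
F.~Gheeraert.
Some properties of morphic images of (eventually) dendric words.
arXiv:2208.14718.

\bibitem{Katok}
A.~Katok.
Invariant measures of flows on orientable surfaces.
\emph{Dokl. Akad. Nauk SSSR} 211, 1973.

\bibitem{Keane}
M.~Keane.
Non-ergodic interval exchange transformations.
\emph{Israel J. Math.} 26, 1977.

\bibitem{Masur}
H.~Masur.
Generic measures for translation surface flows.
arXiv:2002.09416.

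\bibitem{Sataev}
E.~A. Sataev.
On the number of invariant measures for flows on orientable surfaces.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 39, 1975.

\bibitem{Veech}
W.~A. Veech.
Interval exchange transformations.
\emph{J. Analyse Math.} 33, 1978.

\end{thebibliography}

\end{document}
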